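\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\obs}{\mathrm{obs}}
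\newcommand{\val}{\mathrm{val}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}

\title[Purity and non-regular transfer factors]{Purity and transfer factors at non-regular elements over all local and global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For any connected reductive group over a local or global field of any characteristic, we extend the endoscopic transfer factor to every smooth point of the variety of related pairs. These points need not be semisimple, and the proof uses purity for the Brauer group. As an application, we give an explicit normalized formula at every pair of related semisimple elements, $(G,H)$-regular or not, together with global product formulas. This removes the hypotheses from a theorem of Bertoloni Meli. It also gives a short proof of Langlands--Shelstad descent that is valid in positive characteristic.
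\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a local field, $G$ a connected reductive group over $F$, and $H$ an endoscopic group of $G$. The transfer factor $\Delta(\gamma^H,\gamma)$ of Langlands and Shelstad \cite{LS87} is defined on related pairs of strongly regular semisimple elements, and is canonical up to a scalar. One fixes the scalar using a Whittaker datum $\mf w$ for the quasi-split inner form $G^*$ and a basic cocycle $z$ of a Galois gerb that realizes $G$ as a twist of $G^*$. Over a global field, the product of the resulting factors $\Delta[\mf w,z]$ is the canonical adelic factor. This is proved by Kaletha \cite{Kal16,Kal18} for rigid inner twists, by Kaletha and Ta\"ibi \cite{KT} for Kottwitz's set $\mathbf B(G)$, and by Dillery \cite{Dil20,Dil21} over function fields.

Trace formulas also involve singular elements. In characteristic zero, Langlands and Shelstad \cite{LS90} prove that near a semisimple pair, $\Delta$ is asymptotic to a multiple of the transfer factor of the centralizers. They deduce that $\Delta$ extends to $(G,H)$-regular semisimple elements. Bertoloni Meli \cite[Theorem 1.1 and \S3.4]{BM} makes this extension explicit, showing that
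\begin{equation}\label{introformula}
\Delta[\mf w,z](\gamma^H,\gamma)=\Delta[\mf w](\gamma^H,\gamma^*)\,\langle \inv[z](\gamma^*,\gamma),s\rangle^{-1},
\end{equation}
and he computes the product over all places. He assumes that $G$ is defined over a number field, comes from $\mathbf B(G^*)$, satisfies the Hasse principle, and has simply connected derived subgroup. Bertoloni Meli and Shin \cite[\S2]{BMS} give the analogue for rigid inner twists, which are available for every inner form. Both papers take the existence of the extension from \cite{LS90}, and both concern $(G,H)$-regular semisimple elements in characteristic zero.

We treat all groups, all characteristics and all semisimple pairs, as well as many pairs that are not semisimple. The last case matters over function fields, where a rational element need not have a rational Jordan decomposition.

The statement itself has to be adjusted. For $G=\mathrm{PU}(2,1)$, the factor has no limit at a certain $(G,H)$-regular pair (Example \ref{counterexample}). We therefore work on a variety $X$ of \emph{marked} pairs, where a marking is a lift of $\gamma$ to a $z$-extension of $G$ that is related to the given element on the endoscopic side. The marking is unique if $\gamma$ is strongly regular or $G_{\der}$ is simply connected. We omit the term $\Delta_{IV}$ throughout, since it is the square root of the absolute value of a regular function on $X$.

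On the strongly regular locus, writing the pairings in the definition of $\Delta$ as cup products expresses $\Delta$ through a character and a Brauer class $\mc B$. Our first main result (Theorem \ref{purity}) is that $\mc B$ extends to the whole smooth locus $X^{\sm}$. By purity this can be checked in codimension one, where at most one pair of roots is singular, and there it is a computation in $\mathrm{SL}_2$. As an application, we prove:

\begin{theorem}[Imprecise version of Theorem \ref{main} and Corollary \ref{global}]
Let $G$ be any connected reductive group over a global field $F$ of any characteristic, and let $H$ be any endoscopic group of $G$.
\begin{enumerate}
\item The local transfer factors extend continuously to $X^{\sm}(F_v)$. This set contains all marked pairs in which $\gamma^H$ is $(G,H)$-regular or $\gamma$ is regular, whether or not they are semisimple. Formula \eqref{introformula} holds at $(G,H)$-regular semisimple pairs.
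\item Near every marked semisimple pair, $\Delta[\mf w,z]$ is asymptotic to an explicit constant $\Delta^\flat$, independent of $z$, times the normalized transfer factor of the centralizers.
\item The product of the extended factors equals $1$ on $X^{\sm}(F)$. It equals $\langle\obs(\gamma),s\rangle^{-1}$ at semisimple pairs with $\gamma^H$ rational and $(G,H)$-regular. The constants $\Delta^\flat$ also satisfy a product formula.
\end{enumerate}
\end{theorem}

The local statements hold over every local field. On the strongly regular locus our factors are those of \cite{Kal18,KT,Dil21}, so they are compatible with the multiplicity formulas stated there. Over a non-archimedean field we also determine when the asymptotic expression in (2) has a limit (Proposition \ref{sharp}). We do not treat twisted endoscopy, nor the singular points of $X$ that are not semisimple.

In characteristic zero, the existence of the constant in (2) is \cite[Theorem 1.6.A]{LS90}, and Arthur \cite[Lemma 4.1]{Art} proves a global descent formula for elliptic elements. Our proof uses neither result. The device of replacing $\chi$-data by elements $\delta_\alpha$ with $\delta_\alpha/\delta_{-\alpha}=\alpha(\gamma)$ comes from Kaletha's work on covers \cite{Kal22}. The idea of comparing transfer factors at regular unipotent elements goes back to \cite[\S5]{LS87} and \cite{Kot99}.

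The paper is organized as follows. In \S\ref{s:brauer} we define $X$, construct $\mc B$, and extend it to $X^{\sm}$. In \S\ref{s:factors} we compare $\mc B$ with the transfer factor and deduce the local and global results.

\section{A Brauer Class on the Variety of Related Pairs}\label{s:brauer}

Let $F$ be a local or global field, with separable closure $\ov F$, Galois group $\Gamma$ and Weil group $W_F$. A $z$-extension is a central extension by an induced torus whose total group has simply connected derived subgroup.

\begin{setup}\label{setup}
We fix the following objects.
\begin{itemize}
\item A quasi-split group $G^*$ with an $F$-pinning $(B,T,\{X_\alpha\})$, root system $R$ and Weyl group $W$, and an inner twist $\Psi:G^*_{\ov F}\to G_{\ov F}$.
\item An endoscopic datum $(H,\mc H,s,\eta)$. We regard $\mc H$ as a subgroup of ${}^LG$, and arrange that $s\in\wh T$ and that the Borel pair of $\wh H$ is $(\wh B\cap\wh H,\wh T)$. Put
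\[ R_H=\{\alpha\in R:\alpha^\vee(s)=1\},\qquad \Sigma=R\setminus R_H,\qquad \Omega=W_H\rtimes\Gamma, \]
where $\Gamma$ acts as it does for $H$. Then $\Omega$ is a subgroup of $W\rtimes\Gamma$, and it fixes the image of $s$ in $\wh T/Z(\wh G)$.
\item A $z$-extension $\wt G^*\to G^*$, with the corresponding extensions $\wt G\to G$ and $\wt H\to H$. If $G_{\der}$ is simply connected, we take $\wt G=G$.
\item A $z$-extension $H_0\to H/Z_G$ such that $X^*(H_0)$ is coflasque, meaning that its first cohomology vanishes for every open subgroup of $\Gamma$. This exists by \cite[Proposition 4.1]{CT}.
\item A $z$-pair $(H_1,\ \eta_1:\mc H\to{}^LH_1)$ in which $H_1$ is a $z$-extension of $\wt H\times_{H/Z_G}H_0$.
\end{itemize}
\end{setup}

The last condition loses no generality. Any $z$-pair is dominated by one of this kind, the map on local points is surjective and open, and the transfer factor pulls back along it.

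We write $\wt T$, $T_0$, $T_1$, $T_{\Sc}$ for the maximal tori of $\wt G^*$, $H_0$, $H_1$, $G^*_{\Sc}$ that correspond to $T$. The group $\Omega$ acts on their character lattices.

\subsection{The Variety of Related Pairs}

Let $\mf c=\wt T/W$ and $\mf c_1=T_1/W_H$ be the adjoint quotients of $\wt G$ and $H_1$. We write $[\gamma_1]$ for the image in $\mf c_1$ of $\gamma_1\in H_1$. The function $D=\prod_{\alpha\in\Sigma}(\alpha-1)$ is regular on $\mf c_1$, and $\gamma_1$ is called \emph{$(G,H)$-regular} if $D([\gamma_1])\neq0$.

\begin{definition}
Put $X=\mf c_1\times_{\mf c}\wt G$. Let $X^{\sm}$ be its smooth locus, and let $X^{\sr}$ be the open subset where the image in $G$ is strongly regular semisimple. A \emph{marking} of $(\gamma_1,\gamma)\in H_1(F)\times G(F)$ is a lift $\wt\gamma\in\wt G(F)$ of $\gamma$ with $([\gamma_1],\wt\gamma)\in X(F)$.
\end{definition}

A related pair of strongly regular elements has exactly one marking. It is given by the unique admissible isomorphism between the two centralizers that matches the elements.

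\begin{lemma}\label{geometry}
The variety $X$ is geometrically integral, and it has the following properties.
\begin{enumerate}
\item The map $X\to\mf c_1$ is smooth wherever $\wt\gamma$ is regular.
\item The set $X^{\sm}$ contains all points at which $\wt\gamma$ is regular or $D\neq0$.
\item At a point of codimension one, $\wt\gamma$ is regular, and at most one pair of roots $\pm\beta\in R$ is trivial on its semisimple part.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Steinberg's results \cite{Ste}, which pass to groups with simply connected derived subgroup by fibering over the abelianization. The varieties $\mf c$ and $\mf c_1$ are smooth. The map $\wt G\to\mf c$ is flat with geometrically irreducible fibers, the regular elements are dense in each fiber, and the map is smooth at them. Base change to $\mf c_1$ gives integrality, (1), and the first half of (2).

A point of codimension one either lies over the generic point of $\mf c_1$, or is the generic point of the fiber over a point of codimension one. The kernels of two non-proportional roots meet in codimension two, so (3) follows.

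It remains to show that $\mf c_1\to\mf c$ is smooth where $D\neq0$, and we may work over an algebraically closed field. Let $t_1\in T_1$ satisfy $D(t_1)\neq 0$, and let $t$ be its image in $\wt T$. The connected centralizers of $t$ in $\wt H$ and in $\wt G^*$ have the same root datum. We identify them and call this group $L$.

Let $\nu\in L$ be regular unipotent. Then $t\nu$ is regular in $\wt G^*$, and the conjugation map $\wt G^*\times L\to\wt G^*$ is smooth at $(1,t\nu)$. Hence $L\to\mf c$ is smooth at $t\nu$. If $L_1\subset H_1$ is the preimage of $L$, it follows that $L_1\to\mf c$ is smooth at $t_1\nu$. This map factors through the smooth variety $\mf c_1$, so $\mf c_1\to\mf c$ is smooth at $[t_1]$.
\end{proof}

\subsection{Tits Lifts}

For $\omega,\omega'\in W\rtimes\Gamma$, put
\[ R(\omega)=\{\alpha>0:\omega^{-1}\alpha<0\},\qquad R(\omega,\omega')=\{\alpha\in R(\omega):(\omega\omega')^{-1}\alpha>0\}. \]
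Let $n(w)\in G^*_{\Sc}(\ov F)$ be the Tits lift of $w\in W$, and put $n(w\rtimes\sigma)=n(w)\rtimes\sigma$. By \cite[Lemma 2.1.A]{LS87},
\begin{equation}\label{tits}
n(\omega)n(\omega')=\prod_{\alpha\in R(\omega,\omega')}\alpha^\vee(-1)\cdot n(\omega\omega').
\end{equation}
For a root $\beta>0$, let $G_\beta$ be the subgroup generated by the root groups of $\pm\beta$.

\begin{lemma}\label{reflection}
The involution $\alpha\mapsto-s_\beta\alpha$ acts freely on $R(s_\beta)\setminus\{\beta\}$. If $P$ is a set of representatives for its orbits, then $n(s_\beta)\in\prod_{\alpha\in P}\alpha^\vee(-1)\cdot G_\beta$.
\end{lemma}

\begin{proof}
Write $s_\beta=ws_{\alpha_0}w^{-1}$ with $\alpha_0$ simple and $\ell(s_\beta)=2\ell(w)+1$. Then
\[ R(s_\beta)=R(w)\sqcup\{\beta\}\sqcup(-s_\beta R(w)),\qquad n(s_\beta)=\big(n(w)n(s_{\alpha_0})n(w)^{-1}\big)\cdot n(w)n(w^{-1}). \]
The first factor lies in $G_\beta$, and the second equals $\prod_{\alpha\in R(w)}\alpha^\vee(-1)$ by \eqref{tits}. The choice of $P$ is irrelevant, because $(-s_\beta\alpha)^\vee\equiv-\alpha^\vee$ modulo $\Z\beta^\vee$.
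\end{proof}

The same statements hold in any pinned group. We will also apply them to dual groups.

\subsection{Two Universal Cocycles}\label{universal}

The first cocycle encodes $s$. Choose $y\in X^*(T_{\Sc})\otimes\C$ such that $\exp(2\pi iy)$ is the image of $s$ in $\wh T/Z(\wh G)$. Then $\kappa_0(\omega)=\omega y-y$ is a cocycle of $\Omega$ in $X^*(T_{\Sc})$. For $\alpha\in R_H$ we have $\kappa_0(s_\alpha)\in\Z\alpha$. Hence $\kappa_0$ induces a cocycle of $\Gamma$ in $X^*(Z_{\Sc})=X^*(T_{\Sc})/\Z R$, where $Z_{\Sc}$ is the center of $G^*_{\Sc}$.

Choose a $\Gamma$-lattice $Y$ surjecting onto $X^*(Z_{\Sc})$ such that this cocycle lifts to a cocycle $\kappa_Z$ in $Y$. For instance, take a finite quotient of $\Gamma$ through which everything factors, and let $Y$ be the sum of its augmentation ideal and a free module. Let $Z'\supset Z_{\Sc}$ be the torus with character lattice $Y$, and put
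\[ G'=(G^*_{\Sc}\times Z')/Z_{\Sc},\qquad T'=T_{\Sc}Z',\qquad \kappa=(\kappa_0,\kappa_Z)\in Z^1(\Omega,X^*(T')). \]

Since $Z'$ is smooth, there is a cochain $u_\sigma\in G'(\ov F)$ with $u_1=1$ and $\Psi^{-1}\circ\sigma(\Psi)=\Int(u_\sigma)$. Its coboundary $\partial u$ lies in $Z^2(\Gamma,Z'(\ov F))$. Local and global fields satisfy $H^3(\Gamma,\ov F^\times)=0$, so we may fix $\zeta\in C^2(\Gamma,\ov F^\times)$ with
\begin{equation}\label{zeta}
\partial\zeta=\partial u\cup\kappa_Z.
\end{equation}

The second cocycle encodes $\mc H$. Its construction needs a vanishing statement.

\begin{lemma}\label{vanishing}
If $M$ is a coflasque $\Gamma$-lattice, then $H^3(F,M)=0$.
\end{lemma}

\begin{proof}
If $F=\R$, use periodicity. If $F$ is any other local field, or a global field without real places, then $\Gamma$ has strict cohomological dimension at most two \cite{NSW}. In the remaining case put $E=F(\sqrt{-1})$ and $M'=\ker(\mathrm{Ind}_E^FM\to M)$. Then
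\[ H^3(F,M)=H^4(F,M')=H^3(F,M'\otimes\Q/\Z). \]
By Poitou--Tate, the last group is the sum of its analogues at the real places. These are the groups $H^3(F_v,M)=0$.
\end{proof}

Let $\wh H'\subset\wh G_{\Sc}$ be the dual group of $H/Z_G$. Let $\mc H'\subset\wh G_{\Sc}\rtimes\Gamma$ be generated by $\wh H'$ and the Tits lifts $\hat n(\omega)$ for $\omega\in\Omega$. Lifting each $\sigma\in\Gamma$ to an element of $\mc H'$ that preserves the pinning of $\wh H'$ produces a $2$-cocycle in $Z(\wh H')$. By Lemma \ref{vanishing}, its class dies in
\[ H^2(\Gamma,Z(\wh H_0))=H^3(\Gamma,X^*(H_0))=0. \]
Therefore the inclusion $\wh H'\to\wh H_0$ extends to a homomorphism $\eta_0:\mc H'\to\wh H_0\rtimes\Gamma$ over $\Gamma$. Let $\hat n_H$ be the Tits section of $\wh H_0\rtimes\Gamma$, and define $\hat b(\omega)\in\wh T_0$ by
\[ \hat n_H(\omega)=\hat b(\omega)\,\eta_0(\hat n(\omega)). \]

Let $Q$ be the torus of pairs $(t_0,(\delta_\alpha)_{\alpha\in\Sigma})$ with $t_0\in T_0$ and $\delta_\alpha/\delta_{-\alpha}=\alpha(t_0)$. Write $[\alpha]$ for the character $\delta_\alpha$. Then $\alpha=[\alpha]-[-\alpha]$ in $X^*(Q)$, and there is an exact sequence of $\Omega$-modules
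\begin{equation}\label{Qseq}
0\to X^*(T_0)\to X^*(Q)\to\Z[\Sigma/\pm]\to0.
\end{equation}
Put $\hat e(\omega)=\prod_{\alpha\in\Sigma\cap R(\omega)}[\alpha](-1)$. Equation \eqref{tits} and a direct check give
\begin{equation}\label{coboundaries}
\partial\hat b(\omega,\omega')=\prod_{\alpha\in\Sigma\cap R(\omega,\omega')}\alpha(-1),\qquad
\partial\hat e(\omega,\omega')=\prod_{\alpha\in\Sigma\cap R(\omega,\omega')}[\alpha](-1)\,[-\alpha](-1).
\end{equation}
Hence $\hat b\hat e$ is a cocycle of $\Omega$ in $\wh Q$. We let $\vartheta\in H^2(\Omega,X^*(Q))$ be its image under the connecting map of the exponential sequence.

\subsection{The Class of a Strongly Regular Pair}\label{pointwise}

Let $K\supset F$ be a field with separable closure $K^s\supset\ov F$, and let $x=(c,\wt\gamma)\in X^{\sr}(K)$. Choose $t_1\in T_1(K^s)$ over $c$, with images $t\in\wt T$ and $t_0\in T_0$. There is a unique homomorphism $\rho:\Gamma_K\to\Omega$ over $\Gamma$ such that
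\[ \sigma(\lambda(t_1))=(\rho(\sigma)\lambda)(t_1)\qquad\text{for all }\lambda\in X^*(T_1). \]
Write $\rho(\sigma)=w_\sigma\rtimes\sigma$ in $W\rtimes\Gamma$. From now on, $\Gamma_K$ acts on roots and character lattices through $\rho$, and we give the tori the corresponding $K$-structures. We make three further choices.
\begin{itemize}
\item An element $h\in G'(K^s)$ with $\Psi(hth^{-1})=\wt\gamma$.
\item Elements $\delta_\alpha$ for $\alpha\in\Sigma$ with $(t_0,\delta)\in Q(K)$. They exist by Hilbert's Theorem 90.
\item A set of $a$-data, that is, a $\Gamma_K$-equivariant family $a_\alpha\in K^{s\times}$ for $\alpha\in R$ with $a_{-\alpha}=-a_\alpha$. We require $a_\alpha=\delta_\alpha-\delta_{-\alpha}$ for $\alpha\in\Sigma$.
\end{itemize}
Put $p(\sigma)=\prod_{\alpha\in R(\rho(\sigma))}\alpha^\vee(a_\alpha)$. By \cite[\S2.3]{LS87}, whose argument works over any field, $p(\sigma)n(w_\sigma)$ is a $1$-cocycle in the normalizer of $T_{\Sc}$. Since $\wt\gamma$ is rational, $h^{-1}u_\sigma\sigma(h)$ also represents $w_\sigma$. Therefore
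\begin{equation}\label{Lambda}
\Lambda(\sigma)=p(\sigma)\,n(w_\sigma)\,\sigma(h)^{-1}u_\sigma^{-1}h
\end{equation}
lies in $T'(K^s)$, and $\partial\Lambda=(\partial u)^{-1}$. By \eqref{zeta}, we obtain two classes in $\Br(K)$:
\[ \mc B_1=\big[(\Lambda\cup\rho^*\kappa)\,\zeta\big],\qquad \mc B_2=(t_0,\delta)\cup\rho^*\vartheta. \]
We fix two signs $\iota_1,\iota_2$, to be specified in \S\ref{overview}, and put
\[ \mc B(x,t_1)=\iota_1\mc B_1+\iota_2\mc B_2. \]

\begin{lemma}\label{independence}
The class $\mc B(x,t_1)$ does not depend on $h$, $\delta$ or $a$.
\end{lemma}

\begin{proof}
Changing $h$ changes $\Lambda$ by a coboundary. Any other choice of $(a,\delta)$ has the form $(ab,\delta b)$ for an equivariant family $(b_\alpha)_{\alpha\in R}$ with $b_{-\alpha}=b_\alpha$.

Let $\Omega_{\pm\alpha}$ be the stabilizer of $\{\pm\alpha\}$. By Shapiro's lemma, $H^2(\Omega,\Z[R/\pm])$ is the sum, over the orbits, of the groups $\mathrm{Hom}(\Omega_{\pm\alpha},\Q/\Z)$. Let $q$ be the class whose component at $\pm\alpha$ is the sign character of $\Omega_{\pm\alpha}$ if $\alpha\in\Sigma$, and is trivial otherwise. As $2q=0$, it suffices to show that $\mc B_1$ and $\mc B_2$ both change by $b\cup\rho^*q$.

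For $\mc B_2$ this holds because the image of $\hat b\hat e$ in $\Z[\Sigma/\pm]\otimes\C^\times$ is that of $\hat e$, whose Shapiro components are the sign characters.

The class $\mc B_1$ changes by $b\cup\rho^*q'$, where
\[ q'(\omega,\omega')=\sum_{\alpha\in R(\omega)}\langle\omega\omega'y-\omega y,\alpha^\vee\rangle\,[\pm\alpha]. \]
Let $\alpha>0$ and $\omega,\omega'\in\Omega_{\pm\alpha}$. The coefficient of $[\pm\alpha]$ is $2\langle y,\alpha^\vee\rangle$ if $\omega\alpha=\omega'\alpha=-\alpha$, and is $0$ otherwise. So the component of $q'$ at $\pm\alpha$ is trivial if the sign character is trivial. If not, it is the sign character times the integer $2\langle y,\alpha^\vee\rangle$, which is odd exactly when $\alpha\in\Sigma$. Thus $q'$ represents $q$.
\end{proof}

Now take $K=F(X)$, let $x$ be the generic point, and fix $t_1$. We call the resulting class $\mc B\in\Br(F(X))$. All the choices spread out to a finite \'etale Galois cover of a dense open subset $V\subset X^{\sr}$. Thus $\mc B\in\Br(V)$, and its value at a point $x'$ of $V$ is $\mc B(x',t_1')$ for some $t_1'$.

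\subsection{Extension to the Smooth Locus}

\begin{theorem}\label{purity}
The class $\mc B$ lies in $\Br(X^{\sm})$.
\end{theorem}

We use purity in the following form \cite[Theorem 1.2]{Ces}. The Brauer group of a regular integral noetherian scheme is the intersection, inside the Brauer group of its function field, of the Brauer groups of its local rings of dimension one. By excision, each of these rings may be replaced by its henselization.

So let $\mc O$ be the henselization of $X^{\sm}$ at a point of codimension one, and now let $K$ denote its fraction field. We must show that $\mc B\in\Br(\mc O)$. Let $\mc O^s$ be the valuation ring of $K^s$, and let $\mc I\subset\Gamma_K$ be the inertia group. Let $K^{\nr}$ and $\mc O^{\nr}$ be the invariants of $\mc I$. Note that $\ov F\subset\mc O^{\nr}$. We call a cochain \emph{unramified} if it is inflated from $\Gamma_K/\mc I$ and takes values in $\mc O^{\nr}$-points. An unramified $2$-cocycle in $\mathbb G_m$ defines a class in $\Br(\mc O)$.

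Since $T_1\to\mf c_1$ is finite, we have $t_1\in T_1(\mc O^s)$. Call a root $\alpha$ \emph{singular} if $\alpha(t)-1$ is not a unit. By Lemma \ref{geometry}, either there is no singular root, or there is a single pair $\pm\beta$ with $\beta>0$. In the second case $\rho(\Gamma_K)\subset\Omega_{\pm\beta}$.

The group $\rho(\mc I)$ lies in $W_H$ and fixes the reduction of $t$. Since $\wt G_{\der}$ is simply connected, the stabilizer of this reduction in $W$ is generated by the reflections in singular roots. Also, $s_\beta\in W_H$ only if $\beta\in R_H$. Therefore
\begin{equation}\label{inertia}
\rho(\mc I)=1,\qquad\text{or else}\qquad \beta\in R_H\ \text{ and }\ \rho(\mc I)=\{1,s_\beta\}.
\end{equation}
In particular, inertia can send $\alpha$ to $-\alpha$ only when $\alpha=\pm\beta\in R_H$. For every other root $\alpha$, the fields of definition of $\alpha$ and of $\{\pm\alpha\}$ have the same value group. By Lemma \ref{independence}, we may therefore rescale so that:
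\begin{itemize}
\item every $\delta_\alpha$ is a unit, and
\item $a_\alpha$ is a unit for every non-singular $\alpha\in R_H$.
\end{itemize}
For $\alpha\in\Sigma$ we have $a_\alpha=\delta_{-\alpha}(\alpha(t)-1)$. So $a_\alpha$ is a unit for all non-singular $\alpha$, and $\val(a_\beta)=\val(\beta(t)-1)$ if $\beta\in\Sigma$. With these choices, we show that each of $\mc B_1$ and $\mc B_2$ lies in $\Br(\mc O)$.

\begin{lemma}\label{B2}
The class $\mc B_2$ lies in $\Br(\mc O)$.
\end{lemma}

\begin{proof}
We have $(t_0,\delta)\in Q(\mc O^s)$, so the claim is clear if $\rho(\mc I)=1$. Suppose instead that $\beta\in R_H$ and $\rho(\mc I)=\langle s_\beta\rangle$. Characters of $Q$ fixed by $s_\beta$ take values in $\mc O^{\nr\times}$ on $(t_0,\delta)$. It is thus enough to show that the restriction of $\vartheta$ to $\Omega_{\pm\beta}$ is inflated from $H^2(\Omega_{\pm\beta}/\langle s_\beta\rangle,X^*(Q)^{s_\beta})$. By inflation-restriction, this follows from two facts.

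The first is that $H^1(\langle s_\beta\rangle,X^*(Q))=0$. By \eqref{Qseq}, we may replace $Q$ by $T_0$. The lattice $\Z R$ is saturated in $X^*(T_0)$, so the anti-invariants of $s_\beta$ are $\Z\beta$. Since $H_{0,\der}$ is simply connected, $\beta^\vee$ is primitive, and so $(1-s_\beta)X^*(T_0)=\Z\beta$.

The second is that $\vartheta$ vanishes on $\langle s_\beta\rangle$. Choose $P$ as in Lemma \ref{reflection}. The involution of that lemma preserves $R_H$ and $\Sigma$. Applying the lemma to $\wh G_{\Sc}$ and to $\wh H_0$, we find $r\in\C^\times$ with
\[ \hat b(s_\beta)=\beta(r^2)\prod_{\alpha\in P\cap\Sigma}[\alpha](-1)\,[-\alpha](-1). \]
On the other hand,
\[ \hat e(s_\beta)=\prod_{\alpha\in P\cap\Sigma}[\alpha](-1)\,[-s_\beta\alpha](-1). \]
The product of these two elements is $d/s_\beta(d)$, where $d=\beta(r)\prod_{\alpha\in P\cap\Sigma}[-\alpha](-1)$. So $\hat b\hat e$ is a coboundary on $\langle s_\beta\rangle$.
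\end{proof}

To treat $\mc B_1$, we first make a good choice of $h$. Let $\xx_{\pm\beta}$ be root homomorphisms over $\ov F$ that identify $G_\beta$ with $\mathrm{SL}_2$. Put $M=G_\beta T'$.

\begin{lemma}\label{frame}
We can choose $h=kg$ with $k\in G'(\mc O^{\nr})$ and $g$ as follows.
\begin{enumerate}
\item If there is no singular root, then $g=1$.
\item If $\beta\in\Sigma$, then $g=\xx_{-\beta}(\xi)$ with $\xi\in K^{\nr}$ and $\val(\xi)=-\val(a_\beta)$.
\item If $\beta\in R_H$, then $g\in G_\beta(K^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mc O'=\mc O^{\nr}$ if $\rho(\mc I)=1$, and $\mc O'=\mc O^s$ otherwise. Let $K'$ be the fraction field of $\mc O'$. Then $t\in\wt T(\mc O')$, and by Hilbert's Theorem 90 we may take $h\in G'(K')$.

Suppose there is a singular root. Choose a Borel subgroup containing $T'$ for which $-\beta$ is simple, and let $MN$ be the parabolic subgroup with Levi factor $M$ that contains it. The flag variety is proper. So, after multiplying $h$ on the right by an element of $T'(K')$, we have
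\[ h=k\,v\,\xx_{-\beta}(\xi),\qquad k\in G'(\mc O'),\quad v\in N(K'),\quad \xi\in K'. \]
Put $m=\xx_{-\beta}(\xi)\,t\,\xx_{-\beta}(-\xi)=t\,\xx_{-\beta}((\beta(t)-1)\xi)$. The element $vmv^{-1}=k^{-1}\Psi^{-1}(\wt\gamma)k$ is integral, and hence so are its components $m$ and $vmv^{-1}m^{-1}$.

The group $N$ has a filtration by normal subgroups whose successive quotients are vector groups, central in the corresponding quotients of $N$. The element $m$ acts linearly on them, with eigenvalues $\alpha(t)$ for non-singular roots $\alpha$. Therefore $v\mapsto vmv^{-1}m^{-1}$ is an automorphism of the $\mc O'$-scheme $N$. It follows that $v$ is integral, and we absorb it into $k$.

If there is no singular root, the same argument with a Borel subgroup in place of $MN$ proves (1). If $\beta\in\Sigma$, then $\mc O'=\mc O^{\nr}$ by \eqref{inertia}. The reduction of $m$ is regular by Lemma \ref{geometry}, while that of $t$ is not. So $(\beta(t)-1)\xi$ is a unit, which proves (2).

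In case (3) we have shown that $hM\in(G'/M)(\mc O^s)$. For $\tau\in\mc I$, the element $h^{-1}\tau(h)$ represents $1$ or $s_\beta$, so it lies in $M$. Hence $hM\in(G'/M)(\mc O^{\nr})$. As $M$ is smooth and $\mc O^{\nr}$ is strictly henselian, this point lifts to some $k\in G'(\mc O^{\nr})$. Finally, $k^{-1}h$ lies in $M(K^s)=G_\beta(K^s)T'(K^s)$, and we may drop the factor in $T'$.
\end{proof}

\begin{lemma}\label{B1}
The class $\mc B_1$ lies in $\Br(\mc O)$.
\end{lemma}

\begin{proof}
With $h=kg$ as in Lemma \ref{frame}, Equation \eqref{Lambda} reads
\begin{equation}\label{factorization}
\Lambda(\sigma)=p(\sigma)\,g_\sigma k_\sigma g,\qquad
g_\sigma=n(w_\sigma)\sigma(g)^{-1}n(w_\sigma)^{-1},\qquad
k_\sigma=n(w_\sigma)\sigma(k)^{-1}u_\sigma^{-1}k.
\end{equation}
Here $k_\sigma\in G'(\mc O^{\nr})$. If there is no singular root, this shows that $\Lambda$ is unramified, and we are done. Otherwise $g$ and $g_\sigma$ lie in $G_\beta$, and so $k_\sigma\in M(\mc O^{\nr})$. Put $\ov T=M/G_\beta=T'/\beta^\vee(\mathbb G_m)$, and denote images in $\ov T$ by a bar.

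\emph{The case $\beta\in\Sigma$.} All the terms are defined over $K^{\nr}$, and $\Lambda$ is inflated from $\Gamma_K/\mc I$. We show that it is integral. Put $f=g_\sigma k_\sigma g\in T'(K^{\nr})$.

If $\rho(\sigma)\beta=\beta$, then $p(\sigma)$ is integral. Both $g$ and $g_\sigma$ lie in the root group of $-\beta$, so $f$ is the torus component of $k_\sigma$. Hence $f$ is integral too.

If $\rho(\sigma)\beta=-\beta$, then $p(\sigma)\in\beta^\vee(a_\beta)T'(\mc O^{\nr})$, and $g_\sigma$ lies in the root group of $\beta$. Since $\bar f=\bar k_\sigma$ is integral, we can write $f=\beta^\vee(r)f_0$ with $f_0$ integral. Then
\[ k_\sigma f_0^{-1}=\xx_\beta(\xi')\,\beta^\vee(r)\,\xx_{-\beta}(\xi'')=\begin{pmatrix}*&*\\ \xi''/r&1/r\end{pmatrix}\in\mathrm{SL}_2(\mc O^{\nr}), \]
where $\val(\xi'')=\val(\xi)<0$. The bottom row must be integral and contain a unit, so $\val(r)=\val(\xi)=-\val(a_\beta)$. Thus $\Lambda(\sigma)=p(\sigma)f$ is integral.

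\emph{The case $\beta\in R_H$.} Here $\langle y,\beta^\vee\rangle$ is an integer. Since $\beta^\vee$ is primitive, there is $\varpi\in X^*(T')$ with $\langle\varpi,\beta^\vee\rangle=\langle y,\beta^\vee\rangle$. On $\Omega_{\pm\beta}$, the cocycle $\kappa'=\kappa-\partial\varpi$ takes values in $X^*(\ov T)$ and vanishes at $s_\beta$. As $s_\beta$ acts trivially on $X^*(\ov T)$, the cocycle $\rho^*\kappa'$ is inflated from $\Gamma_K/\mc I$.

Up to a coboundary, $\Lambda\cup\partial\varpi$ equals $\partial\Lambda\cup\varpi$. This cochain is inflated from $\Gamma$ and has values in $\ov F^\times$, so it is unramified, as is $\zeta$. It therefore suffices to show that $\bar\Lambda$ is unramified up to a coboundary.

By \eqref{factorization}, $\bar\Lambda(\sigma)=\bar p(\sigma)\bar k_\sigma$. This lies in $\ov T(\mc O^s)$, because the term involving $a_\beta$ dies in $\ov T$. Let $\tau\in\mc I$, so that $k_\tau=n(w_\tau)$. If $\rho(\tau)=1$, then $\bar\Lambda(\tau)=1$. If $\rho(\tau)=s_\beta$, then $a_{-s_\beta\alpha}=-\tau(a_\alpha)$, and Lemma \ref{reflection} gives
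\[ \bar\Lambda(\tau)=\prod_{\alpha\in P}\bar\alpha^\vee(a_\alpha)\,\bar\alpha^\vee(-\tau a_\alpha)^{-1}\,\bar\alpha^\vee(-1). \]
In both cases $\bar\Lambda(\tau)=d/\tau(d)$, where $d=\prod_{\alpha\in P}\bar\alpha^\vee(a_\alpha)\in\ov T(\mc O^s)$.

So the cochain $\bar\Lambda\cdot\partial d$ is integral and trivial on $\mc I$. Its coboundary is trivial whenever one of the two arguments lies in $\mc I$. It is therefore constant on the cosets of $\mc I$ and has $\mc I$-invariant values. Hence it is unramified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
Lemmas \ref{B2} and \ref{B1} show that $\mc B\in\Br(\mc O)$ at every point of codimension one of $X^{\sm}$. The theorem follows from purity.
\end{proof}

\section{Transfer Factors at Non-Regular Elements}\label{s:factors}

We keep Setup \ref{setup}. Until \S\ref{s:global}, the field $F$ is local. We will use the following standard facts about tori.

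\begin{lemma}\label{tori}
Let $L$ be a connected reductive group over a local or global field $F$, and let $S$ be an $F$-torus.
\begin{enumerate}
\item If $L$ is quasi-split, then every $\Gamma$-stable conjugacy class of embeddings of $S_{\ov F}$ as a maximal torus of $L_{\ov F}$ contains an embedding defined over $F$.
\item If $F$ is local, then a fundamental maximal torus of $L$ transfers to every inner twist of $L$.
\end{enumerate}
\end{lemma}

For (1), see \cite[Corollary 2.2]{Kot82}, together with \cite[\S8.6]{BS} in positive characteristic. For (2), see \cite[\S10]{Kot86} and \cite[\S3.2]{Kal19}. Over a non-archimedean field, fundamental means elliptic.

\subsection{Overview of Transfer Factors}\label{overview}

We use the transfer factor of \cite[\S3]{LS87}, for $z$-pairs as in \cite{KS99}, and with $\Delta_{IV}=|D|^{1/2}$ omitted. In positive characteristic it is defined in \cite{Dil20}. An \emph{absolute transfer factor} is any normalization of the canonical relative factor. It depends on $\gamma_1$ only through $[\gamma_1]$. By Lemma \ref{tori}(1), we may therefore view it as a function on $X^{\sr}(F)$.

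Let $\mf w$ be the Whittaker datum given by the pinning and an additive character. Let $z$ be a rigidification of $\Psi$. This means a rigid inner twist \cite{Kal16,Dil20}, which always exists, or, in characteristic zero, a basic cocycle of Kottwitz's gerb \cite{Kot14}. Let $\dot s$ be a corresponding refinement of $s$.

Let $S\subset H$ be a maximal torus with preimage $S_1\subset H_1$. Suppose that $j:S\to G^*$ and $\varphi=\Psi\circ\Int(g)\circ j:S\to G$ are admissible embeddings defined over $F$. We use the same letters for the induced maps from $S_1$ to $\wt G^*$ and $\wt G$. Let $\inv[z](j,\varphi)$ be the class of the $S$-valued cocycle $e\mapsto g^{-1}z_e\sigma_e(g)$. In positive characteristic, cocycles are to be read as torsors on the gerb, as in \cite{Dil20}. The normalized factor is
\begin{equation}\label{normalized}
\Delta[\mf w,z]([\gamma_1],\varphi(\gamma_1))=\epsilon_{G,H}\,\frac{\langle\lambda_G(j,a),s\rangle}{\langle\inv[z](j,\varphi),\dot s\rangle}\,\theta_\chi(\gamma_1)\prod_{\alpha\in\Sigma/\Gamma}\chi_\alpha\Big(\frac{\alpha(\gamma_1)-1}{a_\alpha}\Big).
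\end{equation}
Here $a$ and $\chi$ are $a$-data and $\chi$-data for $S$, and $\lambda_G(j,a)$ is the splitting invariant. The character $\theta_\chi$ of $S_1(F)$ is the term $\Delta_{III_2}$. The constant $\epsilon_{G,H}$ is the root number of $X^*(T)_\C-X^*(T_H)_\C$.

The function \eqref{normalized} is an absolute transfer factor (\cite[Proposition 5.6]{Kal16}, \cite[Proposition 4.3.1]{KT}, \cite[\S7.2]{Dil20}). When $G=G^*$ and $z=1$, we write $\Delta[\mf w]$. The map $G\times S_1\to X$ given by $(g,\gamma_1)\mapsto([\gamma_1],g\varphi(\gamma_1)g^{-1})$ is smooth over $X^{\sr}$. So \eqref{normalized} shows that transfer factors are continuous on $X^{\sr}(F)$.

For $b\in\Br(F)$, put $\ee(b)=\exp(2\pi i\,\inv_F(b))$. The Tate--Nakayama pairing is a cup product, and so is the Langlands pairing for parameters that factor through $\Gamma$ (see \cite[Appendix A]{KS99} and \cite{KS12}). That is, there are universal signs $\iota_1,\iota_2$ such that, for every torus $S$,
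\[ \langle\lambda,s'\rangle=\ee(\iota_1\,\lambda\cup\partial s'),\qquad \langle\gamma,\phi\rangle=\ee(\iota_2\,\gamma\cup\partial\phi). \]
Here $\lambda\in H^1(F,S)$, $s'\in\wh S^\Gamma$, $\gamma\in S(F)$ and $\phi\in H^1(\Gamma,\wh S)$, and $\partial$ is the connecting map of the exponential sequence. These are the signs used to define $\mc B$.

\begin{remark}
The variants $\Delta'$ and $\Delta_D$ of \cite{KS12}, which are used in \cite{KT} and \cite{BM} respectively, arise by inverting $\Delta_I\Delta_{III_1}$ or $\Delta_{II}\Delta_{III_2}$. Theorem \ref{purity} holds for all values of $\iota_1$ and $\iota_2$, so our results apply to these variants as well.
\end{remark}

Finally, $\eta_0$ and $\eta_1$ induce two homomorphisms $\mc H'\times_\Gamma W_F\to{}^LH_1$ that agree on $\wh H'$. The first is therefore the product of the second with a cocycle $\mu\in Z^1(W_F,Z(\wh H_1))$. We also write $\mu$ for the associated character of $(H_1/H_{1,\der})(F)$, and for its pullback to $X(F)$.

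\subsection{Invariants of Semisimple Pairs}\label{invariants}

Let $\gamma_1\in H_1(F)$, $\wt\gamma\in\wt G(F)$ and $\wt\gamma^*\in\wt G^*(F)$ be semisimple elements with the same image in $\mf c$. Their centralizers are connected. Let $J\subset H$, $I\subset G$ and $I^*\subset G^*$ be the images of these centralizers.

Choose $g\in G^*(\ov F)$ with $\Psi(g\wt\gamma^*g^{-1})=\wt\gamma$. Then $\Psi\circ\Int(g)$ is an inner twist $I^*\to I$. It is rigidified by the cocycle
\[ z_I=\inv[z](\wt\gamma^*,\wt\gamma):\ e\mapsto g^{-1}z_e\sigma_e(g). \]
For a maximal torus $S\subset J$, the \emph{admissible embeddings into $I$} are the admissible embeddings $\varphi:S\to G$ with $\varphi(\gamma_1)=\wt\gamma$. We define admissible embeddings $j:S\to I^*$ in the same way. For such $j$ and $\varphi$, the definitions give
\begin{equation}\label{invequal}
\inv[z](j,\varphi)=\inv[z_I](j,\varphi),
\end{equation}
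and the image of this class in the cohomology of $I^*$ is the class of $z_I$.

If $\gamma_1$ is $(G,H)$-regular, then $I$ and $I^*$ are inner twists of $J$. In that case $\dot s$ pairs with $z_I$, compatibly with the pairings for maximal tori of $I^*$ (\cite{Kal16,Dil20,Kot14}).

For general $\gamma_1$ we need $J$ and $I^*$ to be quasi-split. This can be arranged without changing $[\gamma_1]$ or $\wt\gamma$. Indeed, as in \cite[Lemma 3.3]{Kot82}, one applies Lemma \ref{tori}(1) to the maximal torus of a Borel subgroup in the quasi-split inner form of each centralizer. Then $(J,s)$ is part of an endoscopic datum for $I^*$, whose admissible embeddings are those defined above \cite[\S1.4]{LS90}.

Fix a pinning of $I^*$, with Whittaker datum $\mf w_I$. Choose the groups of Setup \ref{setup} for $(I,J)$, and call the $z$-extensions $\wt I$ and $J_2$. We take them to map compatibly to the centralizers of $\wt\gamma$ and $\gamma_1$. We obtain a variety $X_I=\mf c_{J_2}\times_{\mf c_{\wt I}}\wt I$ and a transfer factor $\Delta^I[\mf w_I,z_I]$. Translation by $(\gamma_1,\wt\gamma)$ defines a morphism
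\[ \tau:X_I\to X,\qquad \tau([1],1)=([\gamma_1],\wt\gamma). \]

\begin{definition}
Suppose that $J$ and $I^*$ are quasi-split. Choose a maximal torus $S\subset J$, an admissible embedding $j:S\to I^*$ over $F$, and $a$-data and $\chi$-data. Put
\begin{equation}\label{flat}
\Delta^\flat(\gamma_1,\wt\gamma^*)=\frac{\epsilon_{G,H}}{\epsilon_{I,J}}\,\frac{\langle\lambda_G(j,a),s\rangle}{\langle\lambda_I(j,a),s\rangle}\,\theta_\chi(\gamma_1)\prod_{\substack{\alpha\in\Sigma/\Gamma\\ \alpha(\gamma_1)\neq1}}\chi_\alpha\Big(\frac{\alpha(\gamma_1)-1}{a_\alpha}\Big).
\end{equation}
\end{definition}

\subsection{Construction of the Local Factors}

\begin{theorem}\label{main}
Let $F$ be any local field, $G$ any connected reductive group over $F$, and $(H,\mc H,s,\eta)$ any endoscopic datum for $G$.
\begin{enumerate}
\item Every absolute transfer factor $\Delta$ extends uniquely to a continuous function $X^{\sm}(F)\to\C^\times$, which is locally constant if $F$ is non-archimedean. There is a constant $c_\Delta$ such that
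\[ \Delta(x)=c_\Delta\,\mu(x)\,\ee(\mc B(x))\qquad\text{for all }x\in X^{\sm}(F). \]
\item Let $\gamma_1,\wt\gamma,\wt\gamma^*$ be as in \S\ref{invariants}, with $\gamma_1$ $(G,H)$-regular. Then there exist a maximal torus $S\subset J$ and an admissible embedding $\varphi:S\to I$ over $F$. For any such choice, $\Delta[\mf w,z]([\gamma_1],\wt\gamma)$ is given by \eqref{normalized}. Moreover,
\[ \Delta[\mf w,z]([\gamma_1],\wt\gamma)=\Delta[\mf w]([\gamma_1],\wt\gamma^*)\,\langle\inv[z](\wt\gamma^*,\wt\gamma),\dot s\rangle^{-1}. \]
\item Let $\gamma_1,\wt\gamma,\wt\gamma^*$ be as in \S\ref{invariants}, with $J$ and $I^*$ quasi-split and $\gamma_1$ arbitrary. Then $\Delta^\flat(\gamma_1,\wt\gamma^*)$ does not depend on $S$, $j$, $a$ or $\chi$. For $x=(c,g)\in X_I(F)$ with $\tau(x)\in X^{\sr}(F)$, the quotient
\[ \Delta[\mf w,z](\tau(x))\big/\Delta^I[\mf w_I,z_I](x) \]
depends only on $c$, and it tends to $\Delta^\flat(\gamma_1,\wt\gamma^*)$ as $c\to[1]$. If $F$ is non-archimedean, it equals $\Delta^\flat(\gamma_1,\wt\gamma^*)$ for all $c$ near $[1]$.
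\end{enumerate}
\end{theorem}

When $G_{\der}$ is simply connected and $z$ comes from $\mathbf B(G^*)$, part (2) is the local theorem of \cite[\S3.4]{BM}. Before the proof, we rewrite the factor on the strongly regular locus.

\begin{lemma}\label{comparison}
For every absolute transfer factor $\Delta$ there is a constant $c_\Delta$ such that $\Delta(x)=c_\Delta\,\mu(x)\,\ee(\mc B(x,t_1))$ for all $x\in X^{\sr}(F)$ and all choices of $t_1$.
\end{lemma}

\begin{proof}
Write $x=([\gamma_1],\varphi(\gamma_1))$ with $\gamma_1\in S_1(F)$. The choice of $t_1$ identifies $S_1$ with the twist of $T_1$ by $\rho$. We compute the transfer factor using the $a$-data of \S\ref{pointwise}.

We first treat $\Delta_{II}\Delta_{III_2}$. For $\alpha\in\Sigma$ we have $(\alpha(\gamma_1)-1)/a_\alpha=\delta_{-\alpha}^{-1}$, and $\chi_{-\alpha}=\chi_\alpha^{-1}$. Hence
\[ \Delta_{II}=\prod_{\alpha\in\Sigma/\Gamma}\chi_\alpha(\delta_\alpha). \]
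By \cite[\S\S2.6, 3.5]{LS87}, the parameter of $\theta_\chi$ is $\mu\cdot\rho^*\hat b\cdot r_\Sigma^{-1}$. Here $r_\Sigma$ is the cochain attached in \cite[\S2.5]{LS87} to the $\chi$-data on $\Sigma$ and to the gauge given by the positive roots.

Writing $[\alpha]-[-\alpha]$ in place of $\alpha$ in the definition of $r_\Sigma$ gives a lift $r$ with values in $\Z[\Sigma]\otimes\C^\times$. By loc.\ cit.\ and \eqref{coboundaries}, $r\cdot\rho^*\hat e$ is a cocycle of $W_F$. Let $\alpha$ or $-\alpha$ be one of the base points used to define $r$. On the Weil group of the field of definition of $\alpha$, the $[\alpha]$-coordinate of $\rho^*\hat e$ is trivial, and that of $r$ is $\chi_\alpha$ by definition. By Shapiro's lemma, $r\cdot\rho^*\hat e$ is therefore the parameter of the character $\delta\mapsto\prod_{\Sigma/\Gamma}\chi_\alpha(\delta_\alpha)$.

Now multiply the two parameters in the dual of the torus $Q\times_{T_0}T_1$. The cochains $r$ and $r_\Sigma^{-1}$ cancel, and we are left with $\mu\cdot\rho^*(\hat b\hat e)$. Thus
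\[ \Delta_{II}\Delta_{III_2}=\mu(x)\,\ee(\iota_2\mc B_2). \]

We next treat $\Delta_I\Delta_{III_1}$. Let $\bar x$ be a second point, and mark its data with a bar. Choose $j=\Int(h_0):S\to G^*$ over $F$, and write $h=gh_0$. Then \eqref{Lambda} is the product of the cocycle defining $\lambda_G(j,a)$ with the inverse of the cochain $g^{-1}u_\sigma\sigma(g)$, both transported to $T'$.

Let $U=(S_{\Sc}\times\bar S_{\Sc})/Z_{\Sc}$ be the torus of \cite[\S3.4]{LS87}, where $Z_{\Sc}$ is embedded antidiagonally. Define $U'=(S'\times\bar S')/Z'$ in the same way from the twists of $T'$. By the definitions in \cite[\S\S3.2, 3.4]{LS87}, the relative factor $\Delta_I\Delta_{III_1}(x,\bar x)$ is the pairing of a class in $H^1(F,U)$ with an element $s_U\in\wh U^\Gamma$. The image of this class in $H^1(F,U')$ is represented by $(\Lambda,\bar\Lambda^{-1})$. The choice of the lift $u$ is irrelevant here, because $Z'$ cancels in $U'$. The class $\partial s_U$ is represented by $(\rho^*\kappa_0,\bar\rho^*\kappa_0)$, which is the restriction to $U$ of the cocycle $(\rho^*\kappa,\bar\rho^*\kappa)$ in $X^*(U')$. Functoriality of the cup product now gives
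\[ \Delta_I\Delta_{III_1}(x,\bar x)=\ee\big(\iota_1\mc B_1(x)-\iota_1\mc B_1(\bar x)\big). \]
So $\Delta$ and $\mu\cdot\ee(\mc B)$ have the same ratio at $x$ and $\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorem \ref{purity}, the function $x\mapsto\ee(\mc B(x))$ is defined on $X^{\sm}(F)$. It is locally constant, as is the evaluation of any Brauer class \cite[\S8.2]{Poo}. By Lemma \ref{comparison}, the continuous function $c_\Delta\,\mu\,\ee(\mc B)$ agrees with $\Delta$ on $V(F)$. This set is dense in $X^{\sm}(F)$ by the implicit function theorem. Since $\Delta$ is continuous on $X^{\sr}(F)$, the two functions agree there, and the extension is unique.

(2) The point $([\gamma_1],\wt\gamma)$ is smooth by Lemma \ref{geometry}. Given $S$ and $\varphi$, let a strongly regular element of $S_1(F)$ tend to $\gamma_1$. The right side of \eqref{normalized} is continuous at $\gamma_1$, and the left side is continuous by (1). So \eqref{normalized} holds at $\gamma_1$.

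Now take $S$ fundamental in $J$. By Lemma \ref{tori}(2), there are admissible embeddings $\varphi:S\to I$ and $j:S\to I^*$ over $F$. Dividing \eqref{normalized} for $\wt\gamma$ by \eqref{normalized} for $\wt\gamma^*$ leaves $\langle\inv[z](j,\varphi),\dot s\rangle^{-1}$. This equals $\langle z_I,\dot s\rangle^{-1}$.

(3) Write $x=([t],\varphi(t))$, where $t$ lies in the preimage $S_2\subset J_2$ of a maximal torus $S\subset J$ and $\varphi:S\to I$ is admissible. By Lemma \ref{tori}(1), there is an admissible embedding $j:S\to I^*$ over $F$. Apply \eqref{normalized} to $G$ and to $I$, with the same $a$-data and $\chi$-data. The terms $\inv$ cancel by \eqref{invequal}. The terms of the roots with $\alpha(\gamma_1)=1$ also cancel. The quotient is therefore
\begin{equation}\label{quotient}
\frac{\epsilon_{G,H}}{\epsilon_{I,J}}\,\frac{\langle\lambda_G(j,a),s\rangle}{\langle\lambda_I(j,a),s\rangle}\,\frac{\theta_\chi(\gamma_1t)}{\theta^I_\chi(t)}\prod_{\substack{\alpha\in\Sigma/\Gamma\\ \alpha(\gamma_1)\neq1}}\chi_\alpha\Big(\frac{\alpha(\gamma_1t)-1}{a_\alpha}\Big).
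\end{equation}
This expression involves neither $\varphi$ nor $z$. So it is a function $\Theta(c)$ of $c=[t]$ alone, and we may compute it with $(G,\wt\gamma,z)$ replaced by $(G^*,\wt\gamma^*,1)$.

Make this replacement. Since $I^*$ is quasi-split, there is a regular unipotent element $\nu\in\wt I^*(F)$. The element $\wt\gamma^*\nu$ is regular in $\wt G^*$. By Lemma \ref{geometry}, both $x_0=([1],\nu)$ and $\tau(x_0)$ are smooth points. By part (1), applied to $G^*$ and to $I^*$, the numerator and denominator of our quotient extend to continuous non-vanishing functions near $x_0$.

The map $X_{I^*}\to\mf c_{J_2}$ is smooth at $x_0$. On $F$-points it therefore has a continuous section near $[1]$ passing through $x_0$. Composing with this section, we see that $\Theta$ extends continuously to a neighborhood of $[1]$. The extension is locally constant if $F$ is non-archimedean, and
\[ \Theta([1])=\Delta[\mf w]([\gamma_1],\wt\gamma^*\nu)\big/\Delta^I[\mf w_I]([1],\nu). \]
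Finally, fix any $S,j,a,\chi$ and let $t\to1$ in $S_2(F)$. Then \eqref{quotient} tends to \eqref{flat}. Hence \eqref{flat} equals $\Theta([1])$ for all such choices.
\end{proof}

\subsection{Sharpness}

We first show that the marking cannot be omitted.

\begin{example}\label{counterexample}
Let $F=\R$, and let $G=\mathrm{PU}(2,1)$ be defined by the form $\mathrm{diag}(1,1,-1)$. Let $\varphi:S\to G$ be the diagonal torus. Take the endoscopic datum given by $S$ and $s=\mathrm{diag}(-1,-1,1)\in\wh S\subset\mathrm{SL}_3(\C)$.

Let $\varphi'$ be the composition of $\varphi$ with a cyclic permutation of the coordinates. The invariant $\inv(\varphi,\varphi')\in H^1(\R,S_{\Sc})\subset\{\pm1\}^3$ records the coordinates at which the sign of the form changes. These are the third coordinate and exactly one of the first two. So the invariant pairs to $-1$ with $s$, and
\[ \Delta([t],\varphi'(t))=-\Delta([t],\varphi(t)) \]
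for all strongly regular $t\in S_1(\R)$.

Let $\gamma\in S(\R)$ be the class of $\mathrm{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$, and let $\gamma_1\in S_1(\R)$ be a lift. No root is trivial on $\gamma$, so $\gamma_1$ is $(G,H)$-regular. Moreover, $\varphi'(\gamma)=\varphi(\gamma)$ in $G(\R)$. As $t\to\gamma_1$, the two families of pairs thus tend to the same point of $H_1(\R)\times G(\R)$, while the factor tends to two opposite non-zero values. The two limits correspond to different markings.
\end{example}

Next we show that in Theorem \ref{main}(3) the factor itself usually has no limit, so that an asymptotic formula is the right statement.

\begin{proposition}\label{sharp}
In the situation of Theorem \ref{main}(3), suppose that $F$ is non-archimedean and that some maximal torus of $J$ has an admissible embedding into $I$ over $F$. Then $\Delta\circ\tau$ has a limit at $([1],1)\in X_I(F)$ if and only if the image of $s$ in $\pi_0\big((Z(\wh J)/Z(\wh I))^\Gamma\big)$ is trivial.
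\end{proposition}

\begin{proof}
By Theorem \ref{main}(3), we may replace $\Delta\circ\tau$ by $\Delta^I$.

Suppose that the image of $s$ is trivial. When we carry out \S\ref{universal} for $I$, we can then choose $y$ invariant under $\Omega$, and take $\kappa=0$ and $\zeta=1$. By Lemma \ref{comparison}, $\Delta^I$ is a constant multiple of $\mu\,\ee(\iota_2\mc B_2)$. This is a function of $c\in\mf c_{J_2}(F)$ alone, and it is the same function for $I$ and $I^*$. The section through $([1],\nu)$ used above shows that it is constant near $[1]$.

Suppose that the image is not trivial, and let $S$ be an elliptic maximal torus of $J$. The given embedding carries the maximal split central torus of $J$ into $I$. Applying Lemma \ref{tori} to its centralizer, we obtain an admissible embedding $\varphi:S\to I$ over $F$.

Since $S$ is elliptic in $J$, the groups $(Z(\wh J)/Z(\wh I))^\Gamma$ and $(\wh S/Z(\wh I))^\Gamma$ have the same identity component. So $s$ pairs non-trivially with some class $\lambda$ in the first cohomology of the preimage of $S$ in $I_{\Sc}$. As $H^1(F,I_{\Sc})$ is trivial, $\lambda=\inv(\varphi,\varphi')$ for another admissible embedding $\varphi':S\to I$. Then
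\[ \Delta^I([t],\varphi'(t))=\langle\lambda,s\rangle^{-1}\Delta^I([t],\varphi(t)). \]
Both points tend to $([1],1)$ as $t\to1$, and $|\Delta^I|$ stays bounded away from zero. Hence there is no limit.
\end{proof}

\subsection{The Global Factor}\label{s:global}

Now let $F$ be a global field with adele ring $\A$, and put $\ov\A=\A\otimes_F\ov F$. We make the choices of \S\ref{s:brauer} over $F$ and localize them at each place. The cocycle $\mu$ now defines an automorphic character of $H_1/H_{1,\der}$.

Let $S\subset H$ be a maximal $F$-torus, and let $j:S\to G^*$ be an admissible embedding over $F$. Let $\varphi$ be an adelic point of the $F$-variety $E_S$ of admissible embeddings $S\to G$. Write $\varphi=\Psi\circ\Int(g)\circ j$ with $g\in G^*_{\Sc}(\ov\A)$.

The cochain $g^{-1}u_\sigma\sigma(g)$ takes values in $S'(\ov\A)$, and its image in $S'/S_{\Sc}$ takes values in $\ov F$-points. Modulo $S'(\ov F)$, it therefore defines a class
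\[ \obs(\varphi)\in H^1\big(\Gamma,S_{\Sc}(\ov\A)/S_{\Sc}(\ov F)\big). \]
This class pairs with $s$ by global Tate--Nakayama duality, and it is trivial if $\varphi$ is defined over $F$. In characteristic zero it is Langlands' obstruction.

\begin{definition}
A family $(\Delta_v)_v$ of absolute transfer factors is \emph{coherent} if, for some $S$ and $\varphi$ as above and some strongly $G$-regular $\gamma_1\in S_1(F)$, the numbers $\Delta_v([\gamma_1],\varphi_v(\gamma_1))$ are almost all $1$ and have product $\langle\obs(\varphi),s\rangle^{-1}$.
\end{definition}

This says that $\prod_v\Delta_v$ is the canonical adelic factor of \cite[\S6]{LS87} and \cite[\S7.3]{KS99}. The normalized factors attached to a global rigid inner twist are coherent by \cite[Proposition 4.4.1]{Kal18} and \cite[\S5.3]{Dil21}. So are those attached to global $\mathbf B(G)$, by \cite[Proposition 4.3.2]{KT}.

We next define the obstruction for singular elements. Let $\gamma_1\in H_1(F)$ be semisimple and $(G,H)$-regular, and let $J$ be as in \S\ref{invariants}. Let $O\subset\wt G$ be the semisimple conjugacy class related to $\gamma_1$. It is a smooth closed $F$-subvariety.

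\begin{lemma}\label{globaltorus}
For every $\wt\gamma\in O(\A)$, there are a maximal $F$-torus $S\subset J$ and a point $\varphi\in E_S(\A)$ with $\varphi(\gamma_1)=\wt\gamma$.
\end{lemma}

\begin{proof}
At almost all $v$, the element $\wt\gamma_v$ is an integral point of a model of $O$. Its centralizer then has a reductive model, and so is quasi-split. The variety of maximal tori of $J$ is rational. By weak approximation, we can therefore choose $S$ to be fundamental at the finitely many remaining places.

By Lemma \ref{tori}, each $\wt\gamma_v$ lifts along the map $E_S\to O$ given by $\varphi\mapsto\varphi(\gamma_1)$. This map is smooth, and its fibers are homogeneous spaces of connected groups. By Lang's theorem and Hensel's lemma, the lift can be chosen integral at almost all places.
\end{proof}

We put $\langle\obs(\wt\gamma),s\rangle=\langle\obs(\varphi),s\rangle$. The next result shows that this does not depend on $(S,\varphi)$. Over a number field, Kottwitz's invariant of $\wt\gamma$ in \cite[\S6]{Kot86} is defined by the same cochain, viewed in the centralizer, and is the image of $\obs(\varphi)$. So the notation agrees with that of \cite{Kot86} and \cite{BM}.

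\begin{corollary}\label{global}
Let $F$ be any global field and $G$ any connected reductive group over $F$. Let $(\Delta_v)_v$ be a coherent family, extended as in Theorem \ref{main}.
\begin{enumerate}
\item For $x\in X^{\sm}(\A)$, almost all of the numbers $\Delta_v(x_v)$ equal $1$, and their product is
\[ \Delta_\A(x)=\mu(x)\prod_v\ee(\mc B(x_v)). \]
The function $\Delta_\A$ is continuous on $X^{\sm}(\A)$ and equals $1$ on $X^{\sm}(F)$.
\item If $\gamma_1\in H_1(F)$ is semisimple and $(G,H)$-regular and $\wt\gamma\in O(\A)$, then
\[ \Delta_\A([\gamma_1],\wt\gamma)=\langle\obs(\wt\gamma),s\rangle^{-1}. \]
\item Let $\gamma_1\in H_1(F)$ and $\wt\gamma^*\in\wt G^*(F)$ be any related semisimple elements with quasi-split centralizers. Use global Whittaker data for $G^*$ and $I^*$. Then almost all of the numbers $\Delta^\flat_v(\gamma_1,\wt\gamma^*)$ equal $1$, and their product is $1$.
\end{enumerate}
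\end{corollary}

\begin{proof}
(1) Consider a point $x=([\gamma_1],\varphi(\gamma_1))$ with $\gamma_1\in S_1(F)$ strongly $G$-regular and $\varphi\in E_S(\A)$. By Lemma \ref{comparison} and Theorem \ref{main}(1), we may compute each $\mc B(x_v)$ by the recipe of \S\ref{pointwise}. We choose $t_1$, $\delta$ and $a$ over $F$. We take $h=gh_0$, where $j=\Int(h_0)$ and $g$ is as in the definition of $\obs(\varphi)$.

Then $\mc B_2$ is a global class, so its invariants sum to zero. The classes $\mc B_1$ are the local components of the adelic cocycle $(\Lambda\cup\rho^*\kappa)\zeta$. The sum of their invariants is the invariant of its image in $H^2(\Gamma,\ov\A^\times/\ov F^\times)$. Modulo $\ov F$-points, $\zeta$ is trivial and $\Lambda$ represents $\obs(\varphi)^{-1}$. Since $\mu$ is automorphic, we obtain
\begin{equation}\label{BMobs}
\mu(x)\prod_v\ee(\mc B(x_v))=\langle\obs(\varphi),s\rangle^{-1}.
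\end{equation}
Coherence therefore means that the constants $c_{\Delta_v}$ are almost all $1$ and have product $1$. All the assertions in (1) now follow from Theorem \ref{main}(1) and the basic properties of the Brauer--Manin pairing on $X^{\sm}$ \cite[\S8.2]{Poo}.

(2) Choose $S$ and $\varphi$ as in Lemma \ref{globaltorus}, and a strongly $G$-regular element $\gamma_1'\in S_1(F)$. Choose global $a$-data and $\chi$-data for $S$. Each $\Delta_v$ is a constant multiple of a normalized factor. By Theorem \ref{main}(2), formula \eqref{normalized} applies at both $\gamma_1$ and $\gamma_1'$. So the quotient of the two values of $\Delta_v$ involves only the terms $\theta_\chi$ and $\chi_\alpha$. These are local components of automorphic characters, evaluated at rational points. It follows that
\[ \Delta_\A([\gamma_1],\wt\gamma)=\Delta_\A([\gamma_1'],\varphi(\gamma_1')), \]
and we conclude by (1) and \eqref{BMobs}.

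(3) By Theorem \ref{main}(3), we may compute \eqref{flat} at every place from one global choice of $S$, $j$, $a$ and $\chi$. Each term is then almost everywhere $1$ and has product $1$. For $\theta_\chi$ and the $\chi_\alpha$, this holds as in (2). For the splitting invariants, it is the reciprocity law for global cohomology classes. For the terms $\epsilon$, it holds because the global root number of an orthogonal Galois representation is $1$ \cite{FQ,Del}.
\end{proof}

\end{document}
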